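\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\layout}{\mathcal{L}}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\rgt}{right}
\DeclareMathOperator{\btm}{bot}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\area}{area}

\title{A Short Proof that the Area-Universal Layouts\\ are the One-Sided Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A partition of a rectangle into rectangles is \emph{area-universal} if its pieces
can be given arbitrary positive areas without changing their contacts. Eppstein,
Mumford, Speckmann, and Verbeek proved that this happens exactly when every maximal
segment of the partition is a side of some piece. We give a short, self-contained
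proof. A segment that violates the condition confines two pieces to opposite
quadrants, so they cannot both cover more than a quarter of the total area. If there
is no such segment, we choose the widths by maximizing a product, following Abrams
and Kenyon, and we stack the pieces. The proof uses no uniqueness theorem, no
auxiliary graph, and no second notion of equivalence.
\end{abstract}

\section{Introduction}

{\bf Motivation.} In a rectangular cartogram or a floorplan, the contacts between
rectangles record which regions are neighbors, and their areas record how large the
regions should be. The two requirements can conflict~\cite{KS}. Eppstein, Mumford,
Speckmann, and Verbeek~\cite{EMSV} determined the layouts for which they never do:
these are the \emph{one-sided} layouts, in which each maximal segment is an entire
side of a rectangle.

Their proof goes through a coarser relation, order-equivalence, under which contacts
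may change. They show that prescribed areas have at most one order-equivalent
realization, by studying cycles in an auxiliary ``push graph,'' and at least one, by
continuing a local inverse of the area map along a path. Existence gives the
sufficiency of one-sidedness. For necessity, they slide segments until a contact
changes and then apply uniqueness to the areas of the resulting layout.

The realization theorem for order-equivalence goes back to Wimer, Koren, and
Cederbaum~\cite{WKC}, and it has other proofs. Felsner~\cite{Fel} uses the
air-pressure method. The simplest proof we know is due to Abrams and
Kenyon~\cite{AK}. They maximize a product of potential differences on a network, pass
to a conjugate function on the planar dual, and obtain a tiling from the
correspondence of Brooks, Smith, Stone, and Tutte~\cite{BSST}. To reach the
characterization of area-universality from there, one still needs the comparison of
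the two equivalence relations from~\cite{EMSV}.

\smallskip\noindent
{\bf Results.} We prove the characterization directly, in
Sections~\ref{sec:two} and~\ref{sec:all}, without relying on any cited result.

In Section~\ref{sec:two} we derive necessity from the inequality $p(1-p)\le 1/4$.
This replaces both the uniqueness theorem and the sliding construction, and it names
an area assignment that cannot be realized, even approximately. Four-rectangle
obstructions are familiar from small examples of cartograms~\cite{KS}, and Felsner,
Nathenson, and T\'oth~\cite{FNT} use one for aspect ratios in sliceable layouts. The
point here, which we have not seen elsewhere, is that the obstruction to areas works
inside every layout that is not one-sided, however the other rectangles are arranged.

In Section~\ref{sec:all} we prove sufficiency. The product that we maximize is that
of Abrams and Kenyon, and the way a tiling arises from it is in substance that
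of~\cite{BSST}; we claim neither idea. The simplification is that the network, its
dual, and the correspondence with tilings can be left out. It is enough to move one
vertical line across the old layout and one horizontal line across the new one.

The further statements of~\cite{EMSV} about order-equivalence and uniqueness of
cartograms are then no longer ingredients of the proof. We recover them as
consequences in Section~\ref{sec:order}.

\section{Preliminaries}\label{sec:def}

A \emph{layout} $\layout$ is a partition of an axis-parallel rectangle, the
\emph{box}, into finitely many interior-disjoint rectangles, no four of which have a
common point. A \emph{contact} is a piece of boundary of positive length shared by two
rectangles, or by a rectangle and a side of the box. Two layouts with correspondingly
labeled rectangles are \emph{equivalent} if they have the same contacts, in the same
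directions (left, right, above, below). In the language of~\cite{EMSV}, they induce
the same regular edge labeling. We call $\layout$ \emph{area-universal} if, for all
positive weights $w(R)$, there is an equivalent layout in which each rectangle $R$ has
area $w(R)$.

By a \emph{segment} we always mean a maximal line segment in the union of the
boundaries of the rectangles. The four sides of the box are the \emph{outer} segments,
and the others are \emph{inner}. Two segments never cross, and an inner segment ends
in the interiors of two perpendicular segments. We write $\lft(R)$, $\rgt(R)$,
$\btm(R)$, and $\tp(R)$ for the segments that contain the sides of $R$.

The rectangles that line one side of a segment $s$ form a \emph{stack} of $s$. An
inner segment has two stacks and an outer segment has one. A point of $s$ where two
consecutive members of a stack meet is a \emph{junction} of $s$. Every corner of a
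rectangle is either a junction or a corner of the box. The layout is
\emph{one-sided} if every inner segment is a side of a rectangle, that is, if one of
its two stacks has a single member.

We use two immediate facts, which also hold with the axes exchanged.

\begin{obs}\label{obs}
Let $s$ be a vertical segment, with its lower end on the horizontal segment $s^-$ and
its upper end on $s^+$.
\begin{itemize}\itemsep0pt
\item[(a)] If $R_1,\dots,R_k$ is a stack of $s$, listed upwards, then
$\btm(R_1)=s^-$, $\tp(R_i)=\btm(R_{i+1})$ for $i<k$, and $\tp(R_k)=s^+$.
\item[(b)] A horizontal line that meets $s$ and contains no segment passes through
vertical segments $s_0,\dots,s_m$, which lead from the left side of the box to its
right side and include $s$. Each pair $s_{i-1},s_i$ is $\lft(R),\rgt(R)$ for some
rectangle $R$.
\end{itemize}
\end{obs}

\section{No room for two}\label{sec:two}

\begin{figure}[t]
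\centering
\begin{tikzpicture}[scale=.7]
\draw (0,0) rectangle (8,5);
\draw[fill=gray!25] (1.5,.6) rectangle (4,2);
\draw (2.3,2) rectangle (4,3.8);
\draw (4,1.2) rectangle (6,3);
\draw[fill=gray!25] (4,3) rectangle (6.8,4.4);
\draw[dashed] (4,0) node[below]{$p$} -- (4,5);
\draw[dashed] (0,2.5) node[left]{$q$} -- (8,2.5);
\node at (2.75,1.3) {$A$}; \node at (3.15,3.15) {$B$};
\node at (5,1.85) {$C$};   \node at (5.4,3.7) {$D$};
\end{tikzpicture}
\caption{The contact between $B$ and $C$ keeps $A$ and $D$ in opposite quadrants.}
\label{fig:quadrants}
\end{figure}

\begin{lemma}\label{lem:quarter}
If $\layout$ is not one-sided, then it has two rectangles $A$ and $D$ such that, in
every equivalent layout, at least one of them covers at most a quarter of the box.
\end{lemma}

\begin{proof}
Some inner segment, say a vertical one, has junctions on both sides. Junctions on
opposite sides cannot coincide, so two consecutive junctions lie on opposite sides.
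After a reflection we may assume that the lower one separates $A$ from $B$ on the
left and the upper one separates $C$ from $D$ on the right, with $A$ below $B$ and $C$
below $D$ (Figure~\ref{fig:quadrants}). The pairs $AC$, $BC$, and $BD$ are in contact
across the segment.

Take any equivalent layout and scale its box to $[0,1]^2$. These three contacts put
the right sides of $A$ and $B$ and the left sides of $C$ and $D$ on one line $x=p$.
Let $(p,q)$ be a point of the contact $BC$. Since $A$ is below $B$ and $D$ is above
$C$, we have $A\subseteq[0,p]\times[0,q]$ and $D\subseteq[p,1]\times[q,1]$. Hence
\[
\area(A)\,\area(D)\;\le\;p(1-p)\,q(1-q)\;\le\;\tfrac1{16}.\qedhere
\]
\end{proof}

\section{One-sided layouts realize all areas}\label{sec:all}

A \emph{placement} of $\layout$ assigns a number $x(s)$ to each vertical segment and a
number $y(t)$ to each horizontal segment, in such a way that for every rectangle $R$
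both intervals in
\[
R'=[\,x(\lft R),\,x(\rgt R)\,]\times[\,y(\btm R),\,y(\tp R)\,]
\]
have positive length. The coordinates of the outer segments define the \emph{new box},
which has positive width and height by Observation~\ref{obs}(b). We first find a
placement with the right areas, and then check that its rectangles fit together.

\begin{lemma}\label{lem:areas}
For any layout $\layout$ and positive weights $w$, there is a placement with
$\area(R')=w(R)$ for all $R$.
\end{lemma}

\begin{proof}
Consider the functions $x$ that are $0$ on the left side of the box, are $1$ on its
right side, and make all widths $a_R=x(\rgt R)-x(\lft R)$ nonnegative. By
Observation~\ref{obs}(b) their values lie in $[0,1]$, so they form a compact set.
Choose $x$ to maximize $\prod_R a_R^{w(R)}$. The rescaled coordinates of $\layout$ make
this product positive, so at the maximum every $a_R$ is positive. Put
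$h_R=w(R)/a_R$. For an inner vertical segment $s$, the derivative of
$\sum_R w(R)\log a_R$ with respect to $x(s)$ vanishes, which says that
\begin{equation}\label{eq:balance}
\sum_{R\text{ in the left stack of }s}h_R\;=\sum_{R\text{ in the right stack of }s}h_R .
\end{equation}

For a horizontal segment $t$, draw in $\layout$ a vertical line that meets $t$ and
contains no segment. Let $y(t)$ be the sum of $h_R$ over the rectangles that the line
crosses below $t$. This does not depend on the line. Indeed, as the line moves along
$t$, the rectangles in the sum change only when it passes an inner vertical segment
$s$. Since $s$ does not cross $t$, it lies either above $t$, and has no effect, or
below $t$, and one of its stacks replaces the other. By~\eqref{eq:balance} the sum is
unchanged.

Using one line through $R$ for both $\btm(R)$ and $\tp(R)$, we get
$y(\tp R)-y(\btm R)=h_R>0$. So $(x,y)$ is a placement, and $\area(R')=a_Rh_R=w(R)$.
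\end{proof}

\begin{lemma}\label{lem:fit}
The rectangles of any placement of $\layout$ partition the new box. If $\layout$ is
one-sided, they form a layout equivalent to $\layout$.
\end{lemma}

\begin{proof}
For a vertical segment $s$ let $s'=\{x(s)\}\times[y(s^-),y(s^+)]$, and define the
images of horizontal segments symmetrically. By Observation~\ref{obs}(a):
\begin{quote}
$(*)$\quad For each stack of a segment $s$, the sides of its members that lay on $s$
now subdivide $s'$, in their original order.
\end{quote}
Move from left to right along a horizontal line that avoids all the heights $y(t)$,
and count the rectangles $R'$ that contain the current point. The count starts at zero
and can change only at the segments $s'$. By $(*)$, at an inner one we leave one
rectangle and enter one. At the left side of the new box we only enter one, and at its
right side we only leave one. So, off finitely many lines, the count is one inside the
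new box and zero outside. This proves the first claim.

Now let $\layout$ be one-sided. For each inner segment $s$, one stack is a single
rectangle $Z$. By $(*)$, $s'$ is a side of $Z'$, and $Z'$ is still in contact with
every member of the other stack. In the same way each side of the box is still in
contact with every member of its stack. Thus all contacts of $\layout$ survive, with
their directions and order. They cover the whole boundary of every $R'$, so there are
no others. Finally, $(*)$ keeps each junction of $s$ in the interior of $s'$, which is
a side of a rectangle or of the box. Hence four rectangles cannot have a common corner.
\end{proof}

\begin{theorem}[Eppstein, Mumford, Speckmann, and Verbeek]\label{thm:main}
A layout is area-universal if and only if it is one-sided.
\end{theorem}

\begin{proof}
A one-sided layout is area-universal by Lemmas~\ref{lem:areas} and~\ref{lem:fit}. In
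any other layout, give weight $1/3$ to each of the rectangles $A$ and $D$ of
Lemma~\ref{lem:quarter}, and divide the remaining $1/3$ among the other rectangles. No
equivalent layout has these areas.
\end{proof}

\section{Order-equivalence and uniqueness}\label{sec:order}

The proof of the characterization is now complete. In~\cite{EMSV} it is stated with a
third equivalent condition and is accompanied by a uniqueness theorem. Both follow
quickly from the above.

Two layouts are \emph{order-equivalent} if their segments can be matched so that
corresponding sides of corresponding rectangles lie on matched segments. In other
words, the two directed multigraphs of~\cite{EMSV}, which have a vertex for each
segment and an edge for each rectangle, are preserved. A layout that is
order-equivalent to $\layout$ clearly comes from a placement of $\layout$.

\begin{theorem}\label{thm:order}
A layout $\layout$ is one-sided if and only if all layouts order-equivalent to it are
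equivalent to it.
\end{theorem}

\begin{proof}
If $\layout$ is one-sided, apply Lemma~\ref{lem:fit}. Otherwise,
Lemma~\ref{lem:areas} gives a placement in which the rectangles $A'$ and $D'$ of
Lemma~\ref{lem:quarter} each cover a third of the box. Perturb it so that parallel
segments have distinct coordinates and $A'$ and $D'$ each still cover more than a
quarter. By Lemma~\ref{lem:fit} we have a partition of the new box. The images $s'$ lie
on distinct lines, so they are exactly its maximal segments. If four rectangles had a
common corner, that corner would be determined in all four by the same vertical segment
and the same horizontal segment, so they would also meet in $\layout$. The result is
therefore a layout order-equivalent to $\layout$. By Lemma~\ref{lem:quarter} it is not
equivalent to~$\layout$.
\end{proof}

The concavity argument in the next proof is that of Abrams and Kenyon~\cite{AK}.

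\begin{theorem}\label{thm:unique}
Up to translation and scaling of the two axes, at most one layout that is equivalent or
order-equivalent to $\layout$ has prescribed areas $w$.
\end{theorem}

\begin{proof}
An equivalent layout also comes from a placement. Indeed, opposite junctions never
coincide, so the contacts across an inner segment connect all members of its two stacks
and keep their sides on one line. Contacts with the box do the same for outer segments.

Take a placement with areas $w$, and normalize it by an area-preserving translation and
scaling so that $x$ runs from $0$ to $1$. Its heights $h_R=w(R)/a_R$
satisfy~\eqref{eq:balance}, by $(*)$. So $x$ is a critical point of
$\sum_R w(R)\log a_R$ on the convex set of normalized $x$ with positive widths. The
widths determine $x$ by Observation~\ref{obs}(b), so this function is strictly concave
and has only one critical point. Thus $w$ determines $x$, hence the heights, and hence
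$y$ up to translation.
\end{proof}

\section{Conclusions and open problems}

The characterization of area-universal layouts rests on one inequality, one
maximization, and two sweeps of a line. The proof also shows that area-universality is
decided by pairs of rectangles: a layout is area-universal as soon as, for any two of
its rectangles, some equivalent layout gives each of them more than a quarter of the
box.

For a layout that is not one-sided, Lemma~\ref{lem:quarter} yields only a necessary
condition on the realizable weights. It would be interesting to know for which layouts
the full set of realizable weights has a comparably explicit description.

\end{document}
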